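\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\cJ{\mathcal J}
\newcommand\cO{\mathcal O}
\newcommand\sF{\mathscr F}
\newcommand\bs{\mathbf s}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\dv{div}

\begin{document}

\title[Toric Bernstein--Sato polynomials by linear programming]
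{Toric Bernstein--Sato polynomials and jumping coefficients by linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hsiao and Matusevich
relating the jumping coefficients of a monomial ideal on a normal affine
toric variety to the roots of its Bernstein--Sato polynomial. The jumping
coefficients are values of a linear program, and the optimal points of
that program produce the roots. The corresponding theorem for smooth
varieties is not used.
\end{abstract}
\maketitle

\section{Introduction}

The Bernstein--Sato polynomial of a nonconstant $f\in\CC[x_1,\dots,x_n]$
is the monic generator $b_f(s)$ of the ideal of those $b(s)$ for which
$b(s)f^s$ can be obtained from $f^{s+1}$ by a differential operator
depending polynomially on $s$. Its roots detect the first jumps of the
multiplier ideals of $f$. By work of Yano, Lichtin and Koll\'ar, the least
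root of $b_f(-s)$ is the log-canonical threshold (see~\cite{Kol97}), and
by~\cite{ELSV04} all jumping coefficients in $(0,1]$ are roots. Budur,
Musta\c{t}\u{a} and Saito defined $b$-functions of ideals on smooth
varieties and extended both results to them~\cite[Theorem~2]{BMS06a}.
Their proof uses $V$-filtrations and mixed Hodge modules.

Hsiao and Matusevich~\cite{HM18} obtained the same conclusion for monomial
ideals on normal toric varieties. They transport the $b$-function and the
multiplier ideals to a polynomial ring, the latter through the formulas of
Howald~\cite{How01} and Blickle~\cite{Bli04}, and then
apply~\cite[Theorem~2]{BMS06a}. The later extension to a class of direct
summands of polynomial rings~\cite{AHJ22} also builds on the smooth
theory, and uses reduction to positive characteristic. Dirks~\cite{Dir25}
proves an analogue on singular varieties, for a differently defined
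$b$-function, by means of Hodge modules. Our purpose is to prove the toric
theorem directly.

\begin{notation}
\begin{enumerate}
\item The field $\kk$ is algebraically closed of characteristic $0$. We
fix a finite set $A\subset\ZZ^d$ that generates $\ZZ^d$, such that the cone
$C=\RR_{\ge0}A$ contains no line and $\NN A=C\cap\ZZ^d$. We put
\[
R=\kk[\NN A]\subset\kk[y_1^{\pm1},\dots,y_d^{\pm1}],\qquad X=\Spec R,
\]
and write $D_A$ for the ring of $\kk$-linear differential operators on $R$.
\item Inequalities between vectors, strict or not, are meant in every
coordinate. The sum of the coordinates of a vector $t$ is written $|t|$;
no absolute values are taken.
\item Let $\sF$ be the set of facets of $C$. For $\sigma\in\sF$, let
$F_\sigma$ be the primitive integral linear form that is zero on $\sigma$
and nonnegative on $C$. The map $F=(F_\sigma)\colon\RR^d\to\RR^{\sF}$ is
injective, $C=\{F\ge0\}$, and the interior of $C$ is $\{F>0\}$. We put
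$e=(1,\dots,1)\in\ZZ^{\sF}$.
\end{enumerate}
\end{notation}

The main theorem is~\cite[Theorem~4.4]{HM18}.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $I\subset R$ be a nonzero proper monomial ideal. The least root
$\alpha_I$ of $b_I(-s)$ is the log-canonical threshold of $(X,I)$, and
$b_I(-\alpha)=0$ for every jumping coefficient
$\alpha\in[\alpha_I,\alpha_I+1)$ of $(X,I)$.
\end{theorem*}

For $I=\langle y^{\beta_1},\dots,y^{\beta_r}\rangle$, the proof is
organized around the linear program
\begin{equation}\label{eq:lp}
\lambda(w)=\max\Big\{\,|t| \;\Big|\; t\in\RR^r,\ t\ge0,\
\sum_j t_jF(\beta_j)\le w\Big\}.
\end{equation}
The jumping coefficients are the numbers $\lambda(F(v)+e)$ with
$v\in\NN A$. The roots of $b_I(-s)$ are the numbers $|t|$, where $t$ runs
over the points at which a certain system of inequalities has no integer
solution $c$. Let $t^0$ be optimal for $w=e$. If $t$ is rational and
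$|t|<\lambda(e)$, then a multiple of $t^0-t$ solves the system. If $t$ is
optimal for $w$ and $\lambda(w)<\lambda(e)+1$, then there is no solution
$c$, because moving $t$ towards $t^0+c$ would improve it. These two
observations (Proposition~\ref{prop:key}) replace the appeal
to~\cite[Theorem~2]{BMS06a}. Besides the definitions and the known
description of $D_A$, we use only the Nullstellensatz, Chevalley's theorem
on images, linear programming duality and textbook toric geometry.

The closest arguments are in two papers of Budur, Musta\c{t}\u{a} and
Saito on monomial ideals in polynomial rings. In~\cite[Sections~3
and~4]{BMS06c} they prove directly that the $b$-function exists and has
rational roots, and they use the program~\eqref{eq:lp} to study invariants
in characteristic $p$. In~\cite{BMS06b} they determine all the roots
through semigroups attached to the faces of the Newton polyhedron, by
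induction on the number of variables, and deduce explicit roots and
bounds. We start from the same system of inequalities as they do, but the
comparison with $t^0$ makes the classification of the roots unnecessary.

For completeness we also prove the other theorem stated in the introduction
of~\cite{HM18}, by the direct summand method of~\cite{AHN17,BJN19,AHJ22}.

\begin{theorem*}[Theorem~\ref{thm:general}]
Embed $R$ in $S=\kk[x_\sigma\mid\sigma\in\sF]$ by $y^v\mapsto x^{F(v)}$.
For every nonzero ideal $I\subset R$ and every choice of generators,
$b_I(s)=b_{IS}(s)$.
\end{theorem*}

The main theorem is proved for an arbitrary list of monomial generators,
without using this second result. The latter serves only to show that all
lists of generators give the same polynomial.

\section{Bernstein--Sato Polynomials of Ideals}\label{s:def}

For an integer $k$, put $[z]_k=z(z-1)\cdots(z-k+1)$ if $k>0$, and $[z]_k=1$
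if $k\le0$. For vectors $z$ and $k$ of the same length, put
$[z]_k=\prod_i[z_i]_{k_i}$.

Let $f=(f_1,\dots,f_r)$ be nonzero elements of $R$, and let
$\bs=(s_1,\dots,s_r)$ be indeterminates. Differential operators act by the
chain rule on $\kk(y)[\bs]f^{\bs}$, where $f^{\bs}=\prod_jf_j^{s_j}$. This
action commutes with substituting integers for $\bs$.

\begin{definition}[{\cite[2.10]{BMS06a}, \cite[Section~3]{HM18}}]
Consider the ideal of all $b\in\kk[s]$ that satisfy an equation
\begin{equation}\label{eq:functional}
b(|\bs|)\,f^{\bs}=\sum_{c\in\ZZ^r,\ |c|=1}P_c\cdot[\bs]_{-c}\,f^{\bs+c},
\end{equation}
with $P_c\in D_A[\bs]$ and almost all $P_c$ zero. The
\emph{Bernstein--Sato polynomial} $b_f(s)$ is the monic generator of this
ideal, or $0$ if the ideal is zero. We also write $b_I(s)$, where
$I=\langle f_1,\dots,f_r\rangle$.
\end{definition}

In a polynomial ring, $b_f$ is nonzero and depends only on
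$I$~\cite[Section~2]{BMS06a}. (This is proved over $\CC$. It holds over
$\kk$ because~\eqref{eq:functional} is linear in $b$ and the $P_c$, so that
$b_f$ is unchanged by field extension.) We use this fact only for the last
sentence of Theorem~\ref{thm:general}.

\section{Roots of Bernstein--Sato Polynomials on Toric Varieties}

\subsection{Differential operators on semigroup rings}

Let $\theta=(y_1\partial_{y_1},\dots,y_d\partial_{y_d})$.
By~\cite{Mus87,Jon94},
\begin{equation}\label{eq:DA}
D_A=\bigoplus_{u\in\ZZ^d}y^{-u}\,[F(\theta)]_{F(u)}\,\kk[\theta].
\end{equation}
Indeed, $D_A$ consists of the operators on the torus that preserve $R$,
and $y^{-u}q(\theta)$ sends $y^v$ to $q(v)y^{v-u}$. So $q$ has to vanish at
the points of $\NN A$ on the hyperplanes $F_\sigma=k$ with
$0\le k<F_\sigma(u)$, and these points are Zariski dense in those
hyperplanes.

\subsection{Monomial ideals}\label{ss:monomial}

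Let $f=(y^{\beta_1},\dots,y^{\beta_r})$ generate a nonzero proper ideal
$I$. Put $\beta(t)=\sum_jt_j\beta_j$ and
$\ell(t)=(\ell_\sigma(t))_{\sigma\in\sF}=F(\beta(t))$. The forms
$\ell_\sigma$ have coefficients in $\NN$. Define
\begin{gather*}
g_c(\bs)=[\bs]_{-c}\,[\ell(\bs+c)]_{\ell(c)}\qquad(c\in\ZZ^r),\\
Z=\{t\in\kk^r\mid g_c(-t)=0\text{ for all $c$ with }|c|=1\}.
\end{gather*}

The following lemma unwinds the definition. Part~(1)
is~\cite[Proposition~4.2]{BMS06a} for polynomial rings
and~\cite[Proposition~3.1]{HM18} in general. Part~(2) comes
from~\cite[Section~3]{BMS06b} and~\cite[Section~3]{BMS06c}.

\begin{lemma}\label{lem:unwind}
\begin{enumerate}
\item A polynomial $b$ satisfies an equation~\eqref{eq:functional} if and
only if $b(|\bs|)$ lies in the ideal
$\mathfrak g=\langle g_c\mid |c|=1\rangle$ of $\kk[\bs]$.
\item A point $t\in\kk^r$ lies outside $Z$ if and only if some $c\in\ZZ^r$
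satisfies
\begin{equation}\label{eq:system}
\begin{aligned}
|c|&\ge1,\\
c_j&\ge t_j &&\text{whenever } t_j\in\ZZ_{\le0},\\
\ell_\sigma(c)&\le\ell_\sigma(t)-1
&&\text{whenever } \ell_\sigma(t)\in\ZZ_{\ge1}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation takes place in $\bigoplus_{v\in\ZZ^d}\kk[\bs]y^vf^{\bs}$,
where $\theta$ acts on the summand of degree $v$ as multiplication by
$v+\beta(\bs)$. The operator $y^{-u}[F(\theta)]_{F(u)}q(\theta,\bs)$ sends
$[\bs]_{-c}f^{\bs+c}$ to degree $\beta(c)-u$, and for $u=\beta(c)$ the image
is $q(\beta(\bs+c),\bs)\,g_c\,f^{\bs}$. Thus the degree zero part of the
right side of~\eqref{eq:functional} lies in $\mathfrak gf^{\bs}$, and every
element of $\mathfrak gf^{\bs}$ is such a right side.

(2) The factor $[-t_j]_{-c_j}$ of $g_c(-t)$ vanishes exactly when $t_j$ is
an integer with $c_j<t_j\le0$. The factor
$[\ell_\sigma(c-t)]_{\ell_\sigma(c)}$ vanishes exactly when $\ell_\sigma(t)$
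is an integer with $1\le\ell_\sigma(t)\le\ell_\sigma(c)$. So $t\notin Z$ if
and only if~\eqref{eq:system} has a solution with $|c|=1$. A solution with
$|c|>1$ remains a solution when one of its positive coordinates is lowered
by $1$, so any solution leads to one with $|c|=1$.
\end{proof}

Let $w\in\ZZ^{\sF}$ with $w\ge e$. Each $F(\beta_j)$ is a nonzero element of
$\NN^{\sF}$, so the feasible set $\{t\ge0,\ \ell(t)\le w\}$
of~\eqref{eq:lp} is a rational polytope, and $\lambda(w)$ is attained at a
vertex. We call a rational point attaining it \emph{optimal for $w$}.
Clearly $\lambda(w)\ge\lambda(e)>0$. By Cramer's rule the denominators of
the vertices are bounded independently of $w$, so the numbers $\lambda(w)$
have a common denominator.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item If $t\in Z$, then $|t|$ is rational and $|t|\ge\lambda(e)$.
\item Let $w\in\ZZ^{\sF}$ satisfy $w\ge e$ and $\lambda(w)<\lambda(e)+1$. If
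$t$ is optimal for $w$, then $t\in Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t^0$ optimal for $e$, so that $t^0\ge0$, $\ell(t^0)\le e$ and
$|t^0|=\lambda(e)$.

(1) Suppose that $|t|\notin\QQ$, or that $|t|$ is a rational number less
than $\lambda(e)$. In both cases there is a $\QQ$-linear map
$\pi\colon\kk\to\QQ$ with $\pi(1)=1$ and $\pi(|t|)<\lambda(e)$. Apply $\pi$
to each coordinate of $t$, and put
\[
c=N\,(t^0-\pi(t)),
\]
where the integer $N>0$ clears denominators. Then $|c|$ is a positive
integer. If $t_j\in\ZZ_{\le0}$, then $c_j=N(t^0_j-t_j)\ge0\ge t_j$. If
$\ell_\sigma(t)\in\ZZ_{\ge1}$, then
$\ell_\sigma(\pi(t))=\pi(\ell_\sigma(t))=\ell_\sigma(t)$, and so
\[
\ell_\sigma(c)\le N(1-\ell_\sigma(t))\le0\le\ell_\sigma(t)-1.
\]
Hence $c$ solves~\eqref{eq:system}, and $t\notin Z$.

(2) Suppose that $c$ solves~\eqref{eq:system}, and put $t'=t^0+c$. If
$t_j=0$, then $t'_j\ge0$. If $\ell_\sigma(t)=w_\sigma$, then
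$\ell_\sigma(t')\le1+(w_\sigma-1)=w_\sigma$. So $t'$ satisfies every
constraint of~\eqref{eq:lp} that is an equality at $t$, and
$t+\varepsilon(t'-t)$ is feasible for small $\varepsilon>0$. Since
$|t'|\ge\lambda(e)+1>|t|$, this contradicts the optimality of $t$.
\end{proof}

\begin{proposition}\label{prop:roots}
The polynomial $b_f(-s)$ is nonzero, its roots are rational, and the least
of them is $\lambda(e)$. If $w\in\ZZ^{\sF}$ satisfies $w\ge e$ and
$\lambda(w)<\lambda(e)+1$, then $\lambda(w)$ is a root.
\end{proposition}

\begin{proof}
By Chevalley's theorem the set $\Sigma=\{|t|\mid t\in Z\}$ is constructible
in $\kk$, hence finite or cofinite. By Proposition~\ref{prop:key}(1) it
contains no negative integer, so it is finite. By the Nullstellensatz, a
power of $\prod_{\alpha\in\Sigma}(|\bs|+\alpha)$ lies in $\mathfrak g$.
Lemma~\ref{lem:unwind}(1) now shows that $b_f\ne0$ and that all roots of
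$b_f(-s)$ lie in $\Sigma$. Conversely, $b_f(|\bs|)\in\mathfrak g$ vanishes
at $-t$ for every $t\in Z$. Thus $\Sigma$ is the set of roots, and
Proposition~\ref{prop:key} gives the remaining assertions.
\end{proof}

\subsection{Arbitrary ideals}

Regard $R$ as a subring of $S=\kk[x_\sigma\mid\sigma\in\sF]$ by
$y^v=x^{F(v)}$, and let $D$ be the Weyl algebra of $S$. The next result
is~\cite[Theorem~3.4]{HM18}. The idea of projecting a functional equation to
a direct summand is from~\cite{AHN17}, and that of extending its operators
is used in~\cite[Theorem~6.11]{BJN19}; see also~\cite{AHJ22}.

\begin{theorem}\label{thm:general}
Nonzero elements $f_1,\dots,f_r$ of $R$ have the same Bernstein--Sato
polynomial in $R$ and in $S$. In particular, $b_f$ is nonzero and depends
only on the ideal that they generate.
\end{theorem}

\begin{proof}
We have $F(\NN A)=F(\ZZ^d)\cap\NN^{\sF}$, so deleting the monomials with
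exponent outside $F(\ZZ^d)$ is a projection $\rho\colon S\to R$. Put
$\vartheta=(x_\sigma\partial_{x_\sigma})_{\sigma\in\sF}$. The algebra $D$ is
spanned by the operators $P=x^{-a}[\vartheta]_a\,q(\vartheta)$, with
$a\in\ZZ^{\sF}$ and $q$ a polynomial. If $a\notin F(\ZZ^d)$, then
$\rho\circ P$ is zero on $R$. If $a=F(u)$, then $P$ restricts on $R$ to
$y^{-u}[F(\theta)]_{F(u)}\,q(F(\theta))$. Since $F$ is injective, every
polynomial in $\theta$ has the form $q(F(\theta))$. By~\eqref{eq:DA},
therefore, $\rho\circ P|_R\in D_A$ for all $P\in D$, and every element of
$D_A$ is the restriction of an element of $D$.

After division by $f^{\bs}$, equation~\eqref{eq:functional} is an identity
of polynomials in $\bs$. In either ring, it thus holds if and only if it
holds for every value $\bs=n\in\NN^r$. The elements $f^n$ and
$[n]_{-c}f^{n+c}$ lie in $R$, because $[n]_{-c}=0$ unless $n+c\ge0$. So
extending the operators turns an equation over $R$ into one over $S$, and
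applying $\rho$ turns an equation over $S$ into one over $R$. Neither step
changes $b$. The last assertion follows from the polynomial case recalled
in Section~\ref{s:def}.
\end{proof}

\section{Jumping Coefficients on Normal Toric Varieties}

We keep the monomial ideal $I$ of Subsection~\ref{ss:monomial}. On every
normal birational model $Y$ of $X$, let $K_Y$ be the divisor of the form
$dy_1\wedge\dots\wedge dy_d/(y_1\cdots y_d)$. A \emph{boundary} is a
$\QQ$-divisor $\Delta\ge0$ on $X$ with $K_X+\Delta$ $\QQ$-Cartier. Let
$\mu\colon Y\to X$ be a log resolution of $(X,\Delta,I)$, with
$I\cO_Y=\cO_Y(-G)$. For $\alpha>0$, the ideal
\[
\cJ(X,\Delta,\alpha I)=
H^0\big(Y,\cO_Y(K_Y-\lfloor\mu^*(K_X+\Delta)+\alpha G\rfloor)\big)\subset R
\]
is the same for all $\mu$. A nonzero $\varphi\in R$ belongs to it exactly
when every prime divisor $E$ on $Y$ satisfies
\begin{equation}\label{eq:member}
\ord_E\varphi+\ord_EK_Y+1>\ord_E\mu^*(K_X+\Delta)+\alpha\ord_EG.
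\end{equation}
The multiplier ideal $\cJ(X,\alpha I)$ of de Fernex and Hacon is the
largest of the ideals $\cJ(X,\Delta,\alpha I)$ as $\Delta$
varies~\cite[Section~5]{dFH09}; as in~\cite{HM18}, this is the description
we work with. A \emph{jumping coefficient} is a number $\alpha>0$ such that
$\cJ(X,\alpha I)\ne\cJ(X,\alpha'I)$ for all $0<\alpha'<\alpha$. The least
one is the \emph{log-canonical threshold}.

\subsection{Multiplier ideals and the linear program}

For a linear form $\nu$ on $\RR^d$ and a nonzero Laurent polynomial
$\varphi$, let $\ord_\nu\varphi$ be the least value of $\nu$ on the
exponents of $\varphi$. We use the following standard
facts~\cite{CLS11}.
\begin{enumerate}
\item The torus-invariant prime divisors on toric resolutions of $X$ give
exactly the valuations $\ord_\nu$ with $\nu$ primitive, integral and
nonnegative on $C$. The invariant prime divisors $D_\sigma$ of $X$
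correspond to the forms $F_\sigma$.
\item On a toric model $Y$, the divisor $-K_Y$ is the sum of the invariant
prime divisors.
\item Every Cartier divisor on $X$ is principal.
\item If $\Delta$ is invariant, then $(X,\Delta,I)$ has a toric log
resolution.
\end{enumerate}

By (2) and (3), the boundaries are the effective divisors of the form
\[
\Delta=\tfrac1m\dv(h)+\sum_{\sigma\in\sF}D_\sigma,
\]
with $m$ a positive integer and $h$ a nonzero rational function.
Effectivity means that $h$ is a Laurent polynomial whose exponents $u$ all
satisfy $F(u)\ge-me$. For the invariant divisor attached to $\nu$,
condition~\eqref{eq:member} reads
\begin{equation}\label{eq:toric}
\ord_\nu\varphi-\tfrac1m\ord_\nu h>\alpha\min_j\nu(\beta_j).
\end{equation}
Each such divisor appears on some log resolution, and~\eqref{eq:toric} is
homogeneous in $\nu$. So a nonzero $\varphi\in\cJ(X,\Delta,\alpha I)$
satisfies~\eqref{eq:toric} for every rational $\nu\ne0$ that is nonnegative
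on $C$. The converse holds when $\varphi$ and $h$ are monomials: on a toric
log resolution, \eqref{eq:member} reads $1>0$ for every $E$ that is not
invariant.

The next formula is a restatement of~\cite[Proposition~4.3]{HM18}, which
extends~\cite{How01,Bli04}. The first half of the proof treats all
boundaries, invariant or not. The boundary in the second half is chosen as
in~\cite{HM18}.

\begin{proposition}\label{prop:multiplier}
The ideal $\cJ(X,\alpha I)$ is spanned over $\kk$ by the monomials
$y^v\in R$ with $\alpha<\lambda(F(v)+e)$.
\end{proposition}

\begin{proof}
Let $y^v$ occur in some $\varphi\in\cJ(X,\Delta,\alpha I)$, with $\Delta$
given by $h$ and $m$, and put $w=F(v)+e$. Linear programming
duality~\cite[Section~7.4]{Sch86} provides $p\in\QQ^{\sF}$ with
\[
p\ge0,\qquad p\cdot F(\beta_j)\ge1\ \text{ for all } j,\qquad
p\cdot w=\lambda(w).
\]
The form $\nu=\sum_\sigma p_\sigma F_\sigma$ is nonzero and nonnegative on
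$C$, so~\eqref{eq:toric} gives
\[
\alpha\le\alpha\min_j\nu(\beta_j)<\ord_\nu\varphi-\tfrac1m\ord_\nu h
\le p\cdot F(v)+p\cdot e=\lambda(w).
\]

Conversely, let $v\in\NN A$ and $w=F(v)+e$ satisfy $\alpha<\lambda(w)$.
Multiplying an optimal point by $\alpha/\lambda(w)$, we get $t\ge0$ with
$|t|=\alpha$ and $\ell(t)<w$. Then $z=v-\beta(t)$ satisfies $F(z)>-e$. The
open set $\{u\in\RR^d\mid -e<F(u)<F(z)\}$ contains $z-z'$ for every small
$z'$ in the interior of $C$, so it contains a rational point $u$. Choose
$m\ge1$ with $mu\in\ZZ^d$. Then $h=y^{mu}$ defines a boundary $\Delta$. Since
$z-u$ is interior to $C$, every $\nu\ne0$ that is nonnegative on $C$ has
$\nu(z-u)>0$, and hence
\[
\nu(v)-\nu(u)>\nu(\beta(t))\ge\alpha\min_j\nu(\beta_j).
\]
This is~\eqref{eq:toric} for $\varphi=y^v$. Therefore
$y^v\in\cJ(X,\Delta,\alpha I)\subset\cJ(X,\alpha I)$.
\end{proof}

\subsection{Jumping coefficients as roots}

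\begin{theorem}\label{thm:main}
Let $I\subset R$ be a nonzero proper monomial ideal. The least root
$\alpha_I$ of $b_I(-s)$ is the log-canonical threshold of $(X,I)$, and
$b_I(-\alpha)=0$ for every jumping coefficient
$\alpha\in[\alpha_I,\alpha_I+1)$ of $(X,I)$.
\end{theorem}

\begin{proof}
The positive numbers $\lambda(F(v)+e)$, for $v\in\NN A$, have a common
denominator. By Proposition~\ref{prop:multiplier} they are therefore exactly
the jumping coefficients. The least of them is $\lambda(e)$, obtained for
$v=0$. By Proposition~\ref{prop:roots}, $\lambda(e)=\alpha_I$, and each of
these numbers that is less than $\alpha_I+1$ is a root of $b_I(-s)$.
\end{proof}

\begin{example}
Take the data of~\cite[Example~4.5]{HM18}:
$A=\{(1,0),(1,1),(1,2),(1,3)\}$ and $I=\langle y_1y_2,\,y_1y_2^2\rangle$.
Here $F(v)=(3v_1-v_2,\,v_2)$ and $\ell(t)=(2t_1+t_2,\,t_1+2t_2)$, so
\[
\lambda(w)=\min\{w_1,\ w_2,\ (w_1+w_2)/3\}.
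\]
The vectors $F(v)+e$ are the integer vectors $w\ge e$ with
$w_1+w_2\equiv2\pmod 3$, and the first three jumping coefficients are
$\frac23$, $1$ and $\frac53$. The optimal points $(\frac13,\frac13)$ for
$w=(1,1)$ and $(0,1)$ for $w=(1,4)$ give the roots $\frac23$ and $1$. The
optimal point $(\frac23,\frac23)$ for $w=(2,2)$ gives the root $\frac43$,
which is not a jumping coefficient. By the computation in~\cite{HM18} there
are no other roots. In particular $\frac53=\alpha_I+1$ is not a root, so the
interval in Theorem~\ref{thm:main} cannot be closed on the right.
\end{example}

\begin{thebibliography}{BMS06c}

\bibitem[AHJ+22]{AHJ22}
J.~\`Alvarez Montaner, D.~J. Hern\'andez, J.~Jeffries,
L.~N\'u\~nez-Betancourt, P.~Teixeira, and E.~E. Witt,
\emph{Bernstein--Sato functional equations, $V$-filtrations, and multiplier
ideals of direct summands}, Commun. Contemp. Math. \textbf{24} (2022);
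arXiv:1907.10017.

\bibitem[AHN17]{AHN17}
J.~\`Alvarez Montaner, C.~Huneke, and L.~N\'u\~nez-Betancourt,
\emph{$D$-modules, Bernstein--Sato polynomials and $F$-invariants of direct
summands}, Adv. Math. \textbf{321} (2017), 298--325.

\bibitem[BJN19]{BJN19}
H.~Brenner, J.~Jeffries, and L.~N\'u\~nez-Betancourt,
\emph{Quantifying singularities with differential operators}, Adv. Math.
\textbf{358} (2019); arXiv:1810.04476.

\bibitem[Bli04]{Bli04}
M.~Blickle, \emph{Multiplier ideals and modules on toric varieties},
Math. Z. \textbf{248} (2004), 113--121.

\bibitem[BMS06a]{BMS06a}
N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein--Sato
polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006),
779--797.

\bibitem[BMS06b]{BMS06b}
N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Combinatorial description
of the roots of the Bernstein--Sato polynomials for monomial ideals},
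Comm. Algebra \textbf{34} (2006), 4103--4117.

\bibitem[BMS06c]{BMS06c}
N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Roots of Bernstein--Sato
polynomials for monomial ideals: a positive characteristic approach},
Math. Res. Lett. \textbf{13} (2006), 125--142.

\bibitem[CLS11]{CLS11}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[dFH09]{dFH09}
T.~de Fernex and C.~D. Hacon, \emph{Singularities on normal varieties},
Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[Dir25]{Dir25}
B.~Dirks, \emph{Multiplier modules, $V$-filtrations and Bernstein--Sato
polynomials on singular ambient varieties}, arXiv:2510.25995.

\bibitem[ELSV04]{ELSV04}
L.~Ein, R.~Lazarsfeld, K.~E. Smith, and D.~Varolin, \emph{Jumping
coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004),
469--506.

\bibitem[HM18]{HM18}
J.-C. Hsiao and L.~F. Matusevich, \emph{Bernstein--Sato polynomials on
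normal toric varieties}, Michigan Math. J. \textbf{67} (2018), 117--132.
Numbering follows arXiv:1608.03646.

\bibitem[How01]{How01}
J.~A. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[Jon94]{Jon94}
A.~G. Jones, \emph{Rings of differential operators on toric varieties},
Proc. Edinburgh Math. Soc. (2) \textbf{37} (1994), 143--160.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry (Santa Cruz,
1995), Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997,
221--287.

\bibitem[Mus87]{Mus87}
I.~M. Musson, \emph{Rings of differential operators on invariant rings of
tori}, Trans. Amer. Math. Soc. \textbf{303} (1987), 805--827.

\bibitem[Sch86]{Sch86}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
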